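\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\Ca}{\mathcal C}
\newcommand{\hP}{\widehat{\bm P}}
\newcommand{\diag}{\operatorname{diag}}
\allowdisplaybreaks

\title{The Differential System for Matrix Orthogonal Polynomials\\
via a Single Integration by Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gr\"unbaum, de la Iglesia and Mart\'inez-Finkelshtein proved that, for a
matrix weight $\bm W=\bm T\bm T^*$ with $\bm T'\bm T^{-1}$ a polynomial, the
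orthogonal polynomials and their Cauchy transforms satisfy a first-order
system with explicit polynomial coefficients. We give a short proof of this
theorem that uses only orthogonality and one integration by parts. The
resulting identity is applied twice: the trivial equation
$\bm 0=\bm W-\bm W$ gives the inverse of the Riemann--Hilbert matrix, and the
differential equation of the weight gives the system. The ladder operators of
order zero are a third case of the same identity.
\end{abstract}

\section{Introduction}

Matrix orthogonal polynomials on the real line (MOPRL) go back to
Krein~\cite{Krein}, and their general theory is surveyed in~\cite{DPS}. As in
the scalar case, a differential equation for the weight produces differential
relations for the polynomials. This note concerns the form of that principle
found by Gr\"unbaum, de la Iglesia and Mart\'inez-Finkelshtein
\cite[Theorem~3.1]{GIM}. It is the central result of their paper and the
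source of its families of ladder operators.

We keep the notation of~\cite{GIM}. Matrices are in boldface, $\bm I$ is the
$N\times N$ identity, and $\mathbb P$ is the set of $N\times N$ matrix
polynomials. For a matrix function we put $\bm F^*(z)=(\bm F(\bar z))^*$, and
$\bm F^{-*}$ is the inverse of $\bm F^*$. A \emph{weight} is a continuous,
Hermitian, positive definite $N\times N$ matrix function $\bm W$ on an
interval $(a,b)\subset\RR$ such that $t^k\bm W(t)$ is integrable for every
$k\ge0$. Its monic MOPRL, and the associated constants, are
\begin{gather*}
\hP_n(z)=z^n\bm I+\sum_{k=0}^{n-1}\bm a_{n,k}z^k,\qquad
\bm b_{n,k}=\int_a^b t^k\hP_n(t)\bm W(t)\,dt,\qquad
\bm\gamma_n=\bm b_{n,n}^{-1}.
\end{gather*}
Orthogonality means that $\bm b_{n,k}=\bm 0$ for $k<n$. Hence
$\bm\gamma_n^{-1}=\int_a^b\hP_n\bm W\hP_n^*\,dt$ is Hermitian and positive
definite. For $k<0$ we set $\bm a_{n,k}=\bm b_{n,k}=\bm 0$.

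The proof in~\cite{GIM} rests on the block version of the Riemann--Hilbert
problem (RHP) of Fokas, Its and Kitaev~\cite{FIK}. One solves the RHP and its
dual, expands both solutions at infinity, and makes the jump constant. The
logarithmic derivative is then entire, and Liouville's theorem identifies it
with the polynomial part of a product of three series. The same scheme is used
by Cassatella-Contra and Ma\~nas~\cite{CM} and, for more general weights, by
Branquinho, Foulqui\'e-Moreno, Fradi and Ma\~nas~\cite{BFM,BFFM}, who obtain
the inverse matrix from Christoffel--Darboux identities.

Elementary methods are known for parts of the theorem. In the scalar case, Chen
and Ismail~\cite{CI} derive ladder operators from a Fourier expansion of the
derivative and the Christoffel--Darboux formula; Dur\'an and Ismail~\cite{DI}
extended these operators to matrix weights. Dea\~no, Eijsvoogel and
Rom\'an~\cite{DER} use mutually adjoint differential operators to obtain ladder
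relations for the weights $e^{-v(x)}e^{x\bm A}e^{x\bm A^*}$. These relations
concern the polynomials, that is, the first block column of the system.

The proof below treats both columns at once, for an arbitrary polynomial
$\bm T'\bm T^{-1}$. It needs no boundary values, asymptotic expansions,
Liouville theorem, three-term recurrence or Christoffel--Darboux formula. Its
ingredients are old. Integration by parts against the Cauchy kernel, with
divided differences as remainders, is the classical way to obtain the
differential equation of a scalar Stieltjes function in the theory of Laguerre
and Shohat; see Magnus~\cite[Section~2]{Magnus}. Integrals of divided
differences appear as ladder coefficients in~\cite{CI}. The closest matrix
computation is in~\cite[Section~2.2]{GIM}, where the derivative of the solution
of the RHP is multiplied by its known inverse and integrated by parts, giving a
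system with non-polynomial coefficients. What we add is one identity,
Lemma~\ref{lem}, which supplies the inverse, the polynomial system and its
coefficients together.

Section~\ref{sec:id} contains this identity, and Section~\ref{sec:main} the
theorem. We work there with an explicit matrix. So that nothing has to be
quoted from~\cite{GIM}, Section~\ref{sec:RH} verifies that this matrix is the
one defined by the RHP. Section~\ref{sec:ex} gives an example.

\section{The Riemann--Hilbert matrix for MOPRL}\label{sec:id}

\subsection{Definitions and basic properties}

Throughout, $z\in\CC\setminus[a,b]$, and a function written under an integral
sign without an argument is evaluated at $t$. The Cauchy transform and the
divided difference are
\begin{gather*}
\Ca(\bm f)(z)=\frac1{2\pi i}\int_a^b\frac{\bm f(t)}{t-z}\,dt,\qquad
\delta\bm f=\frac{\bm f(t)-\bm f(z)}{t-z}.
\end{gather*}
If $\bm f$ is a polynomial of degree $d\ge1$, then $\delta\bm f$ is a polynomial
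in $t$ and $z$. In $t$ it has degree $d-1$ and the same leading coefficient
as~$\bm f$.

For $n\ge1$ we collect two consecutive polynomials in a block column and a
block row,
\begin{gather}\label{uv}
\bm u_n=\begin{pmatrix}\hP_n\\ -2\pi i\,\bm\gamma_{n-1}\hP_{n-1}\end{pmatrix},
\qquad
\bm v_n=\begin{pmatrix}2\pi i\,\hP_{n-1}^*\bm\gamma_{n-1}&\ \hP_n^*\end{pmatrix},
\end{gather}
and define the $2N\times2N$ matrices
\begin{gather}\label{Yy}
\bm Y^n=\begin{pmatrix}\bm u_n&\ \Ca(\bm u_n\bm W)\end{pmatrix},\qquad
\bm y^n=\begin{pmatrix}-\Ca(\bm W\bm v_n)\\ \bm v_n\end{pmatrix}.
\end{gather}
By orthogonality,
\begin{gather}
\int_a^b t^k\bm u_n\bm W\,dt=\bm 0,\qquad
\int_a^b t^k\bm W\bm v_n\,dt=\bm 0,\qquad 0\le k\le n-2,\label{o1}\\
\int_a^b t^{n-1}\bm u_n\bm W\,dt=-2\pi i\begin{pmatrix}\bm 0\\ \bm I\end{pmatrix},
\qquad
\int_a^b t^{n-1}\bm W\bm v_n\,dt=2\pi i\begin{pmatrix}\bm I&\bm 0\end{pmatrix}.
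\label{o2}
\end{gather}

\subsection{The integration by parts}

\begin{Lemma}\label{lem}
Let $\phi$ be a scalar polynomial and let $\bm G,\bm H\in\mathbb P$. Suppose that
\begin{gather}\label{pearson}
\phi\bm W'=\bm G\bm W+\bm W\bm H\quad\text{on }(a,b),
\end{gather}
and that $t^k\phi(t)\bm W(t)\to\bm 0$ at both endpoints for every $k\ge0$. Let
$\bm u$, $\bm v$ be any matrix polynomials with $N$ columns and $N$ rows
respectively, and form $\bm Y$, $\bm y$ from them as in~\eqref{Yy}. Then
\begin{gather}\label{key}
\big(\phi\bm Y'+\bm Y\diag(\bm G,-\bm H)\big)\bm y
=\frac1{2\pi i}\int_a^b\Big(\delta(\phi\bm u'+\bm u\bm G)\,\bm W\bm v
+\bm u\bm W\,\delta(\bm H\bm v)+\bm u\bm W\,\partial_t\delta(\phi\bm v)\Big)dt.
\end{gather}
If $\phi=0$, the weight need not be differentiable.
\end{Lemma}

\begin{proof}
Put $\bm p=\phi\bm u'+\bm u\bm G$, $\bm q=\bm H\bm v$ and $\bm w=\phi\bm v$. The
left-hand side of~\eqref{key} is
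\begin{gather*}
-\bm p\,\Ca(\bm W\bm v)-\Ca(\bm u\bm W)\bm q+\Ca(\bm u\bm W)'\bm w
=\frac1{2\pi i}\int_a^b\left(-\frac{\bm p(z)\bm W\bm v+\bm u\bm W\bm q(z)}{t-z}
+\frac{\bm u\bm W\bm w(z)}{(t-z)^2}\right)dt.
\end{gather*}
By~\eqref{pearson},
$(\bm u\bm W\bm w)'=\bm p\bm W\bm v+\bm u\bm W\bm q+\bm u\bm W\bm w'$. Since
$\bm u\bm W\bm w$ vanishes at the endpoints,
\begin{gather*}
\bm 0=\frac1{2\pi i}\int_a^b\frac{d}{dt}\left(\frac{\bm u\bm W\bm w}{t-z}\right)dt
=\frac1{2\pi i}\int_a^b\left(\frac{\bm p\bm W\bm v+\bm u\bm W\bm q+\bm u\bm W\bm w'}{t-z}
-\frac{\bm u\bm W\bm w}{(t-z)^2}\right)dt.
\end{gather*}
All the integrals converge absolutely. Add the two lines, and note that
$\partial_t\delta\bm w=\frac{\bm w'(t)}{t-z}-\frac{\bm w(t)-\bm w(z)}{(t-z)^2}$.
\end{proof}

Every weight satisfies the equation $\bm 0=\bm W-\bm W$. This already has a
consequence.

\begin{Corollary}\label{inv}
For every weight and every $n\ge1$ we have $\bm Y^n\bm y^n=\bm I_{2N}$.
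\end{Corollary}

\begin{proof}
Take $\phi=0$, $\bm G=\bm I$, $\bm H=-\bm I$ in Lemma~\ref{lem}. The
polynomials $\delta\bm u_n$ and $\delta\bm v_n$ have degree $n-1$ in $t$, with
leading coefficients $\binom{\bm I}{\bm 0}$ and $(\bm 0\ \ \bm I)$. So by
\eqref{o1} and~\eqref{o2},
\[
\bm Y^n\bm y^n=\frac1{2\pi i}\int_a^b\big(\delta\bm u_n\,\bm W\bm v_n
-\bm u_n\bm W\,\delta\bm v_n\big)dt
=\begin{pmatrix}\bm I\\ \bm 0\end{pmatrix}\begin{pmatrix}\bm I&\bm 0\end{pmatrix}
+\begin{pmatrix}\bm 0\\ \bm I\end{pmatrix}\begin{pmatrix}\bm 0&\bm I\end{pmatrix}
=\bm I_{2N}.\qedhere
\]
\end{proof}

\section{The differential system when $\operatorname{supp}(\bm W)=\RR$}
\label{sec:main}

\subsection{The main theorem}

Let $(a,b)=\RR$, and assume that
\begin{gather}\label{hyp}
\bm W=\bm T\bm T^*\quad\text{on }\RR,\qquad \bm T'=\bm G\bm T,\qquad
\bm G(z)=\sum_{j=0}^m\bm M_jz^j\in\mathbb P,
\end{gather}
where $\bm T$ is entire and invertible. These are the assumptions of~\cite{GIM},
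where the differential equation is imposed near the origin and $\bm T$ is
identified with the entire continuation of the local solution. Put
\begin{gather*}
\bm X^n=\bm Y^n\bm V,\qquad \bm V=\diag(\bm T,\bm T^{-*}).
\end{gather*}

\begin{Theorem}[{\cite[Theorem~3.1]{GIM}}]\label{main}
Assume~\eqref{hyp}. For $n\ge1$ and $z\in\CC\setminus\RR$,
\begin{gather}\label{ode}
\frac{d}{dz}\bm X^n(z)=\bm F_n(z;\bm G)\bm X^n(z),\qquad
\bm F_n=\begin{pmatrix}
-\mathcal B_n&-\frac1{2\pi i}\bm\gamma_n^{-1}\mathcal A_n\\[1mm]
2\pi i\,\mathcal A_{n-1}\bm\gamma_{n-1}&\mathcal B_n^*\end{pmatrix},
\end{gather}
where $\mathcal A_n$ and $\mathcal B_n$ are the matrix polynomials
\begin{gather}
\mathcal A_n(z;\bm G)=-\bm\gamma_n\sum_{j=0}^{m-1}\Big(
\bm b_{n,n+m-j-1}\bm\Delta_{j,n}^*(z)+\bm\Delta_{j,n}(z)\bm b_{n,n+m-j-1}^*\Big),
\label{A}\\
\mathcal B_n(z;\bm G)=-\sum_{j=0}^{m}\Big(
\bm\Delta_{j,n}(z)\bm b_{n-1,n+m-j-1}^*+\bm b_{n,n+m-j-2}\bm\Delta_{j,n-1}^*(z)
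\Big)\bm\gamma_{n-1},\label{B}
\end{gather}
and
\begin{gather*}
\bm\Delta_{j,n}(z)=\sum_{k=0}^j\hP_{n,k}(z)\bm M_{m-j+k},\qquad
\hP_{n,k}(z)=z^k\bm I+\bm a_{n,n-1}z^{k-1}+\dots+\bm a_{n,n-k}.
\end{gather*}
Moreover, with $\bm W$ fixed,
$\bm F_n(z;\bm G_1+\bm G_2)=\bm F_n(z;\bm G_1)+\bm F_n(z;\bm G_2)$ for all
$\bm G_1,\bm G_2\in\mathbb P$.
\end{Theorem}

\begin{proof}
We first obtain the equation, with the coefficient matrix in closed form.
By~\eqref{hyp}, $\bm W'=\bm G\bm W+\bm W\bm G^*$. Hence $t^k\bm W$ and its
derivative are integrable, and so $t^k\bm W\to\bm 0$ at $\pm\infty$. Apply
Lemma~\ref{lem} to $\bm u_n$, $\bm v_n$ with $\phi=1$ and $\bm H=\bm G^*$. The
polynomials $\delta(\bm u_n')$ and $\partial_t\delta\bm v_n$ have degree at most
$n-2$ in $t$, so by~\eqref{o1} they contribute nothing. The right-hand side
of~\eqref{key} is therefore
\begin{gather}\label{Phi}
\bm\Phi_n(z;\bm G):=\frac1{2\pi i}\int_\RR\Big(\delta(\bm u_n\bm G)\,\bm W\bm v_n
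+\bm u_n\bm W\,\delta(\bm G^*\bm v_n)\Big)dt,
\end{gather}
which is a polynomial in $z$ and is additive in $\bm G$. Since
$\bm y^n=(\bm Y^n)^{-1}$ by Corollary~\ref{inv}, and
$\bm V'=\diag(\bm G,-\bm G^*)\bm V$, we get
\begin{gather}\label{odeY}
(\bm X^n)'=\big((\bm Y^n)'+\bm Y^n\diag(\bm G,-\bm G^*)\big)\bm V
=\bm\Phi_n\bm Y^n\bm V=\bm\Phi_n\bm X^n.
\end{gather}

It remains to read off the blocks and see that $\bm\Phi_n=\bm F_n$. This holds
for every $\bm G\in\mathbb P$, whether or not it is related to $\bm W$. Put
\begin{gather*}
\bm\Theta_{r,s}(z)=\int_\RR\delta(\hP_r\bm G)\,\bm W\hP_s^*\,dt,\qquad
\text{so that}\quad
\bm\Theta_{s,r}^*(z)=\int_\RR\hP_r\bm W\,\delta(\bm G^*\hP_s^*)\,dt.
\end{gather*}
Substituting~\eqref{uv} in~\eqref{Phi} shows that $\bm\Phi_n$ has the block form
in~\eqref{ode}, with
\begin{gather}\label{AB}
\mathcal A_n=-\bm\gamma_n\big(\bm\Theta_{n,n}+\bm\Theta_{n,n}^*\big),\qquad
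\mathcal B_n=-\big(\bm\Theta_{n,n-1}+\bm\Theta_{n-1,n}^*\big)\bm\gamma_{n-1}.
\end{gather}
Let $[\,\cdot\,]_+$ denote the polynomial part in $z$. For any polynomial
$\bm f$ we have $\delta\bm f=\sum_{k\ge0}[z^{-k-1}\bm f(z)]_+t^k$, as one sees
on monomials. Also $[z^{k-r}\hP_r]_+=\hP_{r,k}$ for $k\ge0$, and it vanishes for
$k<0$. So for $0\le j\le m$ we have
$[z^{j-r-m}\hP_r\bm G]_+=\bm\Delta_{j,r}$, and
\begin{gather*}
\delta(\hP_r\bm G)=\sum_{0\le j\le m,\ j<r+m}\bm\Delta_{j,r}(z)\,t^{r+m-j-1}
+(\text{terms of degree}<r-1\text{ in }t).
\end{gather*}
Integration against $\bm W\hP_s^*$ replaces $t^k$ by $\bm b_{s,k}^*$, which is
zero for $k<s$. Hence
\begin{gather*}
\bm\Theta_{r,s}=\sum_{j=0}^m\bm\Delta_{j,r}\,\bm b_{s,r+m-j-1}^*,\qquad s\ge r-1.
\end{gather*}
With this, and $\bm b_{n,n-1}=\bm 0$, formulas~\eqref{AB} become \eqref{A}
and~\eqref{B}.
\end{proof}

\begin{Remark}\label{n0}
For $n=0$ one puts
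\begin{gather*}
\bm Y^0=\begin{pmatrix}\bm I&\Ca(\bm W)\\ \bm 0&\bm I\end{pmatrix},\qquad
\bm y^0=\begin{pmatrix}\bm I&-\Ca(\bm W)\\ \bm 0&\bm I\end{pmatrix}.
\end{gather*}
Then \eqref{ode} still holds, with the conventions $\mathcal B_0=-\bm G$ and
$\mathcal A_{-1}\bm\gamma_{-1}=\bm 0$. Its only nontrivial block is
$\Ca(\bm W)'-\bm G\,\Ca(\bm W)-\Ca(\bm W)\bm G^*
=-\frac1{2\pi i}\bm\gamma_0^{-1}\mathcal A_0$, which is Lemma~\ref{lem} with
$\bm u=\bm v=\bm I$.
\end{Remark}

\subsection{Ladder operators}

The lowering operators of order one and zero
\cite[Section~3.2]{GIM} follow at once. Let
$\bm\beta_n=\bm\gamma_n^{-1}\bm\gamma_{n-1}$.

\begin{Corollary}\label{ladder}
Assume~\eqref{hyp} and let $n\ge1$. Then
\begin{gather*}
\hP_n'+\hP_n\bm G=-\mathcal B_n(\cdot\,;\bm G)\hP_n
+\mathcal A_n^*(\cdot\,;\bm G)\bm\beta_n\hP_{n-1}.
\end{gather*}
If $\bm K\in\mathbb P$ satisfies $\bm K\bm W+\bm W\bm K^*=\bm 0$ on $\RR$, then also
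\begin{gather*}
\hP_n\bm K=-\mathcal B_n(\cdot\,;\bm K)\hP_n
+\mathcal A_n^*(\cdot\,;\bm K)\bm\beta_n\hP_{n-1}.
\end{gather*}
\end{Corollary}

\begin{proof}
By~\eqref{AB}, $\bm\gamma_n^{-1}\mathcal A_n=\mathcal A_n^*\bm\gamma_n^{-1}$. So
the first relation is the $(1,1)$ block of~\eqref{odeY}, after cancelling
$\bm V$. Lemma~\ref{lem} with $(\phi,\bm G,\bm H)=(0,\bm K,\bm K^*)$ gives
$\bm Y^n\diag(\bm K,-\bm K^*)=\bm F_n(\cdot\,;\bm K)\bm Y^n$, and the $(1,1)$
block of this is the second relation.
\end{proof}

In~\cite{GIM} the polynomial $\bm K$ has the form $\bm T\bm S'\bm S^*\bm T^{-1}$,
with $\bm S$ unitary on $\RR$. It satisfies our condition because
$\bm K\bm W=\bm T\bm S'\bm S^*\bm T^*$ is skew-Hermitian on $\RR$.

\section{The Riemann--Hilbert characterization}\label{sec:RH}

In~\cite{GIM} the matrix $\bm Y^n$ is introduced through an RHP, and
\eqref{Yy} is the formula for its solution. We now check that the two
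definitions agree. The argument is the standard one \cite{FIK,GIM,CM}, and it
was not used above.

We return to a general interval. At a finite endpoint $c$, suppose that
$\bm W(t)$ is $|t-c|^\rho$ times a bounded function, with $\rho>-1$. Let $h(z)$
be $|z-c|^\rho$, $\log|z-c|$ or $1$ according as $\rho<0$, $\rho=0$ or $\rho>0$.
The RHP of order $n$ asks for a $2N\times2N$ matrix function $\bm Y$ such that:
\begin{enumerate}\itemsep=0pt
\item[(Y1)] $\bm Y$ is analytic in $\CC\setminus[a,b]$;
\item[(Y2)] $\bm Y$ has continuous boundary values on $(a,b)$, and
$\bm Y_+=\bm Y_-\left(\begin{smallmatrix}\bm I&\bm W\\ \bm 0&\bm I\end{smallmatrix}\right)$;
\item[(Y3)] $\bm Y\diag(z^{-n}\bm I,z^n\bm I)$ has, as $z\to\infty$, an
asymptotic expansion $\bm I_{2N}+\sum_{j\ge1}\bm Y_jz^{-j}$;
\item[(Y4)] at a finite endpoint, the block columns of $\bm Y$ are
$\mathcal O(1)$ and $\mathcal O(h)$ respectively.
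\end{enumerate}
The dual problem asks for $\bm y$ analytic in $\CC\setminus[a,b]$, with
$\bm y_+=\left(\begin{smallmatrix}\bm I&-\bm W\\ \bm 0&\bm I\end{smallmatrix}\right)\bm y_-$,
with an expansion of the same form for $\diag(z^n\bm I,z^{-n}\bm I)\bm y$, and
with block rows $\mathcal O(h)$ and $\mathcal O(1)$ at a finite endpoint.

\begin{Proposition}\label{RH}
\begin{enumerate}\itemsep=0pt
\item[$(i)$] Under~\eqref{hyp}, the matrix $\bm Y^0$ solves the RHP of order $0$.
\item[$(ii)$] Whenever $\bm Y^0$ solves the RHP of order $0$, the matrices
$\bm Y^n$ and $\bm y^n$ are, for every $n\ge0$, the unique solutions of the RHP
of order $n$ and of its dual. Moreover $\det\bm Y^n=1$, and if $\bm W$ is real
then $\bm y^n=\bm J^{-1}(\bm Y^n)^T\bm J$, where
$\bm J=\left(\begin{smallmatrix}\bm 0&\bm I\\ -\bm I&\bm 0\end{smallmatrix}\right)$.
\end{enumerate}
\end{Proposition}

\begin{Remark}
The hypothesis of $(ii)$ says that $\Ca(\bm W)$ has the classical boundary
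behavior of a Cauchy integral, which \cite{GIM} takes from the scalar theory.
With that understood, $(ii)$, Corollary~\ref{inv} and \eqref{transfer} below
give \cite[Theorem~2.2]{GIM}. For Theorem~\ref{main} no extra hypothesis is
needed, by~$(i)$.
\end{Remark}

\begin{proof}
Both parts use the finite geometric expansion of the Cauchy kernel,
\begin{gather}\label{geom}
\Ca(\bm f)(z)=-\frac1{2\pi i}\sum_{j=0}^{k-1}z^{-j-1}\int_a^bt^j\bm f\,dt
+z^{-k}\,\Ca(t^k\bm f)(z).
\end{gather}

$(i)$ Let $\bm g=t^k\bm W$. Since $\bm W'=\bm G\bm W+\bm W\bm G^*$, the
functions $\bm g$, $\bm g'$, $\bm g''$ are integrable, and hence so is
$\widehat{\bm g}(\xi)=\int_\RR\bm g\,e^{-i\xi t}dt$. By Fubini's theorem,
\begin{gather*}
\Ca(\bm g)(z)=\frac1{2\pi}\int_0^{\pm\infty}\widehat{\bm g}(\xi)e^{i\xi z}\,d\xi,
\qquad\pm\operatorname{Im}z>0.
\end{gather*}
So $\Ca(\bm g)$ is bounded and has continuous boundary values, whose difference
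is $\bm g$ by Fourier inversion. The case $k=0$ gives (Y2). Boundedness for
every $k$, together with \eqref{geom} for $\bm f=\bm W$, gives~(Y3).

$(ii)$ For $n\ge1$, the definition of $\delta$ gives
\begin{gather}\label{transfer}
\bm Y^n=\begin{pmatrix}\bm u_n&\ \frac1{2\pi i}\int_a^b\delta\bm u_n\,\bm W\,dt\end{pmatrix}\bm Y^0,
\qquad
\bm y^n=\bm y^0\begin{pmatrix}-\frac1{2\pi i}\int_a^b\bm W\,\delta\bm v_n\,dt\\[1mm] \bm v_n\end{pmatrix}.
\end{gather}
The new factors are polynomials. Thus analyticity, the jump and the endpoint
bounds pass from order $0$ to order $n$ in both problems, and
$\Ca(\hP_r\bm W)$ has an asymptotic expansion in powers of $z$. Letting
$z\to\infty$ along the imaginary axis in~\eqref{geom} identifies it as
$-\frac1{2\pi i}\sum_{j\ge r}\bm b_{r,j}z^{-j-1}$. This gives (Y3), and the
expansion of $\bm y^n=(\bm Y^n)^{-1}$ follows by inversion.

Let $\bm Y$ be any solution of order $n$. Then $\bm Y\bm y^n$ has no jump, is
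$\mathcal O(h)$ at the finite endpoints, and tends to $\bm I_{2N}$ at infinity.
It is therefore entire and equal to $\bm I_{2N}$, so $\bm Y=\bm Y^n$. For a
solution $\bm y$ of the dual problem, argue in the same way with
$\bm Y^n\bm y$. By \eqref{transfer} and~(Y3), $\det\bm Y^n$ is a polynomial that
tends to~$1$. Finally, if $\bm W$ is real then $\bm v_n=\bm u_n^T\bm J$, and the
last claim is read off from~\eqref{Yy}; for $n=0$ it is immediate.
\end{proof}

\section{An illustrative example}\label{sec:ex}

Formula~\eqref{AB} can be used without expanding in the coefficients
$\bm a_{n,k}$, $\bm b_{n,k}$. Take
$\bm W(x)=e^{-x^2}e^{\bm Ax}e^{\bm A^*x}$, so that $\bm G(z)=\bm A-z\bm I$. Then
$\delta(\hP_r\bm G)=(\delta\hP_r)\,\bm G(z)-\hP_r(t)$, and orthogonality gives
\begin{gather*}
\bm\Theta_{n,n}=-\bm\gamma_n^{-1},\qquad
\bm\Theta_{n,n-1}=\bm G(z)\bm\gamma_{n-1}^{-1},\qquad
\bm\Theta_{n-1,n}=\bm 0.
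\end{gather*}
Hence $\mathcal A_n=2\bm I$ and $\mathcal B_n=-\bm G$, and
Corollary~\ref{ladder} becomes
$\hP_n'+\hP_n\bm A-\bm A\hP_n=2\bm\beta_n\hP_{n-1}$, in agreement with
\cite[Section~4.1]{GIM}.

\section{Final remarks}

Only $\phi=0$ and $\phi=1$ were needed above. For any weight that satisfies the
hypotheses of Lemma~\ref{lem}, the lemma and Corollary~\ref{inv} give
\begin{gather*}
\phi\,(\bm Y^n)'+\bm Y^n\diag(\bm G,-\bm H)=\bm\Psi_n\bm Y^n,\qquad n\ge1,
\end{gather*}
where the polynomial $\bm\Psi_n$ is the right-hand side of~\eqref{key} for
$\bm u_n$, $\bm v_n$. The choices $\phi(t)=t$ on $(0,\infty)$ and
$\phi(t)=1-t^2$ on $(-1,1)$ correspond to the weights of Laguerre and Jacobi
type mentioned at the end of~\cite{GIM}. Such systems are derived
in~\cite{BFFM} from the RHP. In the present approach, the only thing to check at
the endpoints is that $t^k\phi\bm W$ vanishes there.

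\begin{thebibliography}{99}\itemsep=0pt

\bibitem{BFFM}
Branquinho A., Foulqui\'e-Moreno A., Fradi A., Ma\~nas M.,
Matrix orthogonal polynomials: a Riemann--Hilbert approach, arXiv:2305.19954.

\bibitem{BFM}
Branquinho A., Foulqui\'e-Moreno A., Ma\~nas M.,
Matrix biorthogonal polynomials: eigenvalue problems and non-Abelian discrete
Painlev\'e equations, arXiv:1807.07119.

\bibitem{CM}
Cassatella-Contra G.A., Ma\~nas M.,
Riemann--Hilbert problems, matrix orthogonal polynomials and discrete matrix
equations with singularity confinement,
\emph{Stud. Appl. Math.} \textbf{128} (2012), 252--274, arXiv:1106.0036.

\bibitem{CI}
Chen Y., Ismail M.E.H.,
Ladder operators and differential equations for orthogonal polynomials,
\emph{J.~Phys.~A} \textbf{30} (1997), 7817--7829.

\bibitem{DPS}
Damanik D., Pushnitski A., Simon B.,
The analytic theory of matrix orthogonal polynomials,
\emph{Surv. Approx. Theory} \textbf{4} (2008), 1--85.

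\bibitem{DER}
Dea\~no A., Eijsvoogel B., Rom\'an P.,
Ladder relations for a class of matrix valued orthogonal polynomials,
\emph{Stud. Appl. Math.} \textbf{146} (2021), 463--497, arXiv:1907.07447.

\bibitem{DI}
Dur\'an A.J., Ismail M.E.H.,
Differential coefficients of orthogonal matrix polynomials,
\emph{J.~Comput. Appl. Math.} \textbf{190} (2006), 424--436.

\bibitem{FIK}
Fokas A.S., Its A.R., Kitaev A.V.,
The isomonodromy approach to matrix models in 2D quantum gravity,
\emph{Comm. Math. Phys.} \textbf{147} (1992), 395--430.

\bibitem{GIM}
Gr\"unbaum F.A., de la Iglesia M.D., Mart\'inez-Finkelshtein A.,
Properties of matrix orthogonal polynomials via their Riemann--Hilbert
characterization, \emph{SIGMA} \textbf{7} (2011), 098, arXiv:1106.1307.

\bibitem{Krein}
Krein M.G., Infinite $J$-matrices and a matrix-moment problem,
\emph{Dokl. Akad. Nauk SSSR} \textbf{69} (1949), 125--128.

\bibitem{Magnus}
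Magnus A.P.,
Painlev\'e-type differential equations for the recurrence coefficients of
semi-classical orthogonal polynomials,
\emph{J.~Comput. Appl. Math.} \textbf{57} (1995), 215--237, arXiv:math/9307218.

\end{thebibliography}

\end{document}
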